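\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\def\z{\mathbb Z}
\def\zp{\mathbb Z_p}
\def\fp{\mathbb F_p}
\def\orb#1{\mathcal O_{#1}}
\def\inn{\operatorname{Inn}}
\def\ot{\otimes}

\title{The growth of torsion in the homology of finite racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the torsion in the $n$th homology group of any finite rack $X$ is
annihilated by $|\inn(X)|^{2\lceil\log_2 n\rceil}$, so that its exponent grows at
most polynomially in $n$. We also construct finite quandles, and finite racks with
homogeneous orbits, for which the exponent grows at least as fast as any prescribed
power of $n$. This answers in the negative the question of Przytycki and Yang whether
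$|\inn(X)|$ annihilates the torsion for every finite quandle.
\end{abstract}

\section{Introduction}

We first fix our terminology. A \textit{rack} is a non-empty set $X$ with an
operation $(x,y)\mapsto x^y$ such that each map $f_y\colon x\mapsto x^y$ is an
automorphism of $X$. It is a \textit{quandle} if $x^x=x$ for all $x$. The maps $f_y$
generate the group $\inn(X)$, which acts on the right. We write $\orb X$ for the set
of orbits and $\pi\colon X\to\orb X$ for the projection, and call $X$
\textit{connected} if there is just one orbit. A finite rack \textit{has homogeneous
orbits} if the number of solutions $z$ of $x^z=y$ is the same for all $x$ and $y$ in
any given orbit.

The rack complex $C^R_*(X)$ of Fenn, Rourke and Sanderson \cite{FRS} has basis $X^n$
in dimension $n\ge0$, and the boundary of $(x_1,\dots,x_n)$ is
\[
 \sum_{i=1}^n(-1)^i\bigl((x_1,\dots,x_{i-1},x_{i+1},\dots,x_n)
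 -(x_1^{x_i},\dots,x_{i-1}^{x_i},x_{i+1},\dots,x_n)\bigr).
\]
For a quandle, the tuples with two equal adjacent entries span a subcomplex
$C^D_*(X)$, with quotient $C^Q_*(X)$. The homology groups are written $H^W_n(X)$,
where $W$ stands for $R$, or for any of $R$, $Q$, $D$ when $X$ is a quandle. By
Theorem 2.1 of Litherland and Nelson \cite{LN},
$H^R_n(X)\cong H^Q_n(X)\oplus H^D_n(X)$ for every quandle.

The main theorem of \cite{LN} concerns a finite rack with homogeneous orbits. It says
that $X$ has the same Betti numbers as the trivial rack $\orb X$, and that $|X|^n$
annihilates the torsion of $H^W_n(X)$. Etingof and Gra\~na \cite{EG} extended the
first assertion to all finite racks, and showed that the primes occurring in the
torsion divide $|\inn(X)|$. Later work on the second assertion has produced bounds
independent of $n$ for special quandles. The torsion is annihilated by $|X|$ for
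connected Alexander quandles (Nosaka \cite{N1}), and more generally for quasigroup
quandles (Przytycki and Yang \cite{PY1}). Recently Saki and Faghihi \cite{SF} proved
that it is annihilated by $|\inn(X)|$ for every finite connected quandle, as
conjectured in \cite{PY1}. In \S4 of \cite{PY2}, Przytycki and Yang ask whether this
holds for all finite quandles. For finite racks in general, and even for those with
homogeneous orbits, we know of no earlier bound that is better than exponential in
$n$. Our first result gives a polynomial bound, with no hypothesis on the rack.

\begin{theorem}\label{thm:upper}
Let $X$ be a finite rack and $n\ge1$. Then the torsion subgroup of $H^W_n(X)$ is
annihilated by $|\inn(X)|^{2\lceil\log_2n\rceil}$.
\end{theorem}

Our second shows that the logarithm cannot be replaced by any function of smaller
order. In particular, the question in \cite{PY2} has a negative answer, even if
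$|\inn(X)|$ is replaced by an arbitrary positive integer depending on $X$.

\begin{theorem}\label{thm:lower}
For each prime $p\ge11$ there are a finite quandle $X$ and a constant $c>0$ such
that, for every $n\ge1$, the group $H^R_n(X)$ has an element of $p$-power order at
least $c\,n^{\log_2p}$. There is also a finite rack with homogeneous orbits that has
this property.
\end{theorem}

\begin{remark}
The two theorems determine the worst-case order of growth of the logarithm of the
exponent, namely $\log n$, but not the best constant in front of it. For connected
quandles the bound of \cite{SF} is stronger than Theorem \ref{thm:upper}, and for
small $n$ that of \cite{LN} may be. Our examples are very large and have many orbits;
we do not know whether two orbits suffice.
\end{remark}

Theorem \ref{thm:upper} is proved in \S\ref{sec:cut}. In \S\ref{sec:ring} we give a
quadratic ring with torsion of unbounded order. In \S\ref{sec:quandle} we build its
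relations, modulo $p^2$, into a finite quandle, and so obtain torsion classes. Their
orders are estimated in \S\ref{sec:proof}. The idea of building a presentation into
the homology of a loop space in order to produce torsion is due to Anick; see
\cite{A}. The connection of rack homology with loop spaces is developed in \cite{Cl}
and \cite{N2}, but our proofs are algebraic and do not depend on it.

\section{Cutting a cycle in half}\label{sec:cut}

In this section, $X$ is any finite rack. Let $G$ be a finite group acting on $X$ on
the right, and $\eta\colon X\to G$ a map such that $x^y=x^{\eta(y)}$,
$\eta(x^g)=g^{-1}\eta(x)g$, and $\eta(X)$ generates $G$. For instance, we may take
$G=\inn(X)$ and $\eta(y)=f_y$. Let $A$ be the differential graded ring generated by
$\z[G]$ in degree 0 and elements $e_x$ ($x\in X$) in degree 1, with
\[
 e_xg=ge_{x^g},\qquad de_x=\eta(x)-1.
\]
This is the chain algebra of Clauwens' monoid \cite{Cl}; for presentations of this
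kind see \cite{FG} and \cite{CFLM}. The words $ge_{x_1}\cdots e_{x_n}$ form a basis
of $A_n$, and $A_n=A_i\ot_GA_{n-i}$. Since $\eta(X)$ generates $G$ and
$d(ge_x)=g\eta(x)-g$, every element $g-1$ is a boundary.

The complex $C=\z\ot_GA$ is $C^R_*(X)$. We shall also need $\bar C=C\ot_G\z$, the
quotient of $C$ by the diagonal action of $G$. Throughout, $E$ denotes either $C$ or
$\bar C$, and elements of $E$ are written as elements of $A$. Both $H_0(E)$ and
$H_1(E)$ are free, and the projection $\epsilon$ of $E$ onto $E_0=\z$ is a chain map.
Put $N=\sum_{g\in G}g$, and define $\phi\colon E\to E$ and
$\phi'\colon\bar C\to\bar C$ to be zero in degree 0 and otherwise by
\[
 \phi(e_xa)=e_xNa,\qquad \phi'(ae_x)=aNe_x.
\]
Thus $\phi$ averages the first entry of a tuple and $\phi'$ averages the last. The
next lemma is a relative of the first chain homotopy in \S3 of \cite{LN}, and of the
transfer identity in \cite{SF}.

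\begin{lemma}\label{lem:avg}
Both $\phi$ and $\phi'$ are chain maps homotopic to $|G|(1-\epsilon)$.
\end{lemma}

\begin{proof}
The part of $C$ of positive degree is the direct sum of the subcomplexes
$e_xA\cong\z\ot_HA$, where $x$ runs over representatives of the orbits and $H$ is the
stabilizer of $x$. Let $N_H$ be the sum of the elements of $H$. Choose $b\in A_1$
with $db=\sum(g-1)$, the sum being over representatives of the cosets $gH$, and put
$k=bN_H$. Then $kh=k$ for $h\in H$, so $\sigma(e_xa)=e_xka$ is well defined. Since
$dk=N-[G:H]N_H$ and $e_x$ is a cycle in $C$,
\[
 (d\sigma+\sigma d)(e_xa)=-e_x(dk)a=|G|e_xa-e_xNa.
\]
The homotopy $\sigma$ commutes with the right action of $G$, so it passes to
$\bar C$. For $\phi'$, apply the mirror image of this argument to $A\ot_G\z$, and
pass to the quotient by the left action.
\end{proof}

Define $\delta_i\colon E\to\bar C_i\ot E$ by $\delta_i(ab)=a\ot b$ for $a\in A_i$,
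and put $\delta=\sum_{i\ge0}\delta_i$.

\begin{lemma}
The map $\delta\colon E\to\bar C\ot E$ is a chain map.
\end{lemma}

\begin{proof}
Let $z=ae_xb$ with $a\in A_i$. Since $\delta_i(a(\eta(x)-1)b)=0$,
\[
 \delta_i(dz)=(da)e_x\ot b+(-1)^{i+1}a\ot e_x\,db.
\]
The first term is $d(ae_x)\ot b$ and the second is $(-1)^ia\ot d(e_xb)$. Their sum is
the component of $d\delta(z)$ in $\bar C_i\ot E$.
\end{proof}

Let $Z_l$ be the group of cycles in $\bar C_l$, and choose a complement $Y_l$ to it.
Then $\bar C$ is the direct sum of the subcomplexes $\bar C^{(l)}=Z_l\oplus Y_{l+1}$,
and the only homology of $\bar C^{(l)}$ is $H_l(\bar C)$. Let $V$ be the free abelian
group on $\orb X$, regarded as a complex concentrated in degree 1.

\begin{prop}\label{prop:cut}
For $1\le i<n$, multiplication by $|G|^2$ on $H_n(E)$ factors through
$H_n\bigl((\bar C^{(i-1)}\oplus\bar C^{(i)})\ot V\ot E\bigr)$.
\end{prop}

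\begin{proof}
We have chain maps
\begin{align*}
 \ell&\colon\bar C\ot V\to\bar C,& \ell(a\ot\pi(x))&=aNe_x,\\
 r&\colon V\ot E\to E,& r(\pi(x)\ot b)&=e_xNb,\\
 \mu&\colon\bar C\ot E\to E,& \mu(a\ot b)&=aNb,
\end{align*}
and $\mu(\ell\ot1)=\mu(1\ot r)$. Following $\delta$ by the chain map
$e_xb\mapsto\pi(x)\ot b$ on the second factor gives a chain map
$\delta'\colon E\to\bar C\ot V\ot E$. By Lemma \ref{lem:avg},
\[
 (\ell\ot1-1\ot r)\delta'=(\phi'\ot1-1\ot\phi)\delta
 \simeq|G|(1\ot\epsilon-\epsilon\ot1)\delta,
\]
and the last map sends $z$ to $|G|(z\ot1-1\ot z)$.

Let $\Pi$ be the projection of $\bar C$ onto $\bigoplus_{l\le i}\bar C^{(l)}$, and
apply $\mu(\Pi\ot1)$ to both sides. If $z$ is an $n$-cycle, then $\Pi z=0$ and
$\mu(1\ot z)=|G|z$, so on the right we get $-|G|^2z$. On the left, since $\Pi$ and
$r$ act on different factors, we get $\mu(\Psi\ot1)\delta'(z)$, where
$\Psi=\Pi\ell-\ell(\Pi\ot1)$. Now $\ell$ takes cycles to cycles, so it maps
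$\bar C^{(l)}\ot V$ into $\bar C^{(l+1)}\oplus\bar C^{(l+2)}$. Therefore $\Psi$
vanishes on $\bar C^{(l)}\ot V$ unless $l$ is $i-1$ or $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $G=\inn(X)$. We prove by induction on $n$, for both choices of $E$ together,
that $|G|^{2\lceil\log_2n\rceil}$ annihilates the torsion of $H_n(E)$. There is no
torsion for $n\le1$. For $n\ge2$, take $i=\lfloor n/2\rfloor$ in Proposition
\ref{prop:cut}. By the K\"unneth theorem, the group appearing there is a direct sum
of tensor and torsion products of groups $H_l(\bar C)$ and $H_m(E)$ with
$l,m\le\lceil n/2\rceil$. Its torsion is thus annihilated by
$|G|^{2\lceil\log_2n\rceil-2}$, which completes the induction. This settles the case
$W=R$, and the other two groups are direct summands of $H^R_n(X)$.
\end{proof}

\section{A ring with unbounded torsion}\label{sec:ring}

From now on $p\ge11$ is a fixed prime and $\zp$ is the ring of $p$-adic integers. All
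algebras and complexes, including $A$, are taken over $\zp$. Let $\Lambda$ be the
graded algebra with four generators $\alpha,\beta,x,y$ of degree 1, called
\textit{letters}, and the relations
\begin{equation}\label{eq:rel}
 yx-xy=\beta\alpha,\qquad \alpha y=p\alpha x,\qquad y\beta=0,\qquad\alpha\beta=0.
\end{equation}
Its component $\Lambda_2$ of degree 2 is a free $\zp$-module. Put
$s_n=\alpha x^n\beta$. The first relation gives
$yx^n-x^ny=\sum_{i+j=n-1}x^i\beta\alpha x^j$. Multiplying by $\alpha$ on the left and
$\beta$ on the right, we find that
\begin{equation}\label{eq:ric}
 s_0=0,\qquad ps_{n+1}=\sum_{i+j=n-1}s_is_j\quad(n\ge0).
\end{equation}

\begin{lemma}\label{lem:S}
For each $k\ge0$ there are a direct sum $U=U_0\oplus\dots\oplus U_{2^k}$ of cyclic
$p$-groups, with $U_0=U_{2^k}=\z/p^{k+1}$, and an endomorphism $S$ of $U$ such that
$S^2=pS$, $S(U_i)\subseteq\bigoplus_{j>i}U_j$, and the component $U_0\to U_{2^k}$ of
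$S$ is the identity.
\end{lemma}

\begin{proof}
We first construct a sum $I_k$ of $2^k-1$ cyclic groups annihilated by $p^k$, a
strictly triangular endomorphism $S$ of $I_k$, an element $a\in I_k$ and a
homomorphism $b\colon I_k\to\z/p^k$, with
\[
 S^2=pS,\qquad Sa=pa,\qquad bS=pb,\qquad b(a)=1.
\]
Start with $I_0=0$. Let $\iota\colon\z/p^k\to\z/p^{k+1}$ be multiplication by $p$.
Put $I_{k+1}=I_k\oplus\z/p^{k+1}\oplus I_k$, and define the new data by
\begin{gather*}
 S'(v,m,v')=\bigl(Sv,\ \iota b(v),\ Sv'+(m-b(v))a\bigr),\\
 a'=(a,1,0),\qquad b'(v,m,v')=m+\iota b(v').
\end{gather*}
The last entry of $S'^2(v,m,v')$ is
$pSv'+p(m-b(v))a+(\iota b(v)-b(Sv))a$, and the final term vanishes; so $S'^2=pS'$.
Also $S'a'=(pa,p,0)$, $b'S'(v,m,v')=p\iota b(v')+pm$ and $b'(a')=1$, as required.

Finally, let $U=\z/p^{k+1}\oplus I_k\oplus\z/p^{k+1}$, with the endomorphism
$(m,v,m')\mapsto(0,\,Sv+ma,\,m+\iota b(v))$. Its square sends $(m,v,m')$ to
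$(0,\,pSv+pma,\,pm+p\iota b(v))$.
\end{proof}

\begin{lemma}\label{lem:order}
If $n=3\cdot2^k-2$, there is a linear map $\Lambda\to\z/p^{k+1}$ taking $s_n$ to $1$.
\end{lemma}

\begin{proof}
Give $U_j$ degree $3j$, and let $S_i$ be the component of $S$ that raises degree by
$i+2$, written as acting on the right. Since $S^2=pS$, the $S_i$ satisfy
(\ref{eq:ric}). Let $M$ be the direct sum of $U$ and of copies $U\alpha x^m$ of $U$
for $m\ge0$. For $v\in U$, set $v\cdot\alpha=v\alpha x^0$ and
\begin{gather*}
 (v\alpha x^m)\cdot x=v\alpha x^{m+1},\qquad (v\alpha x^m)\cdot\beta=vS_m,\\
 (v\alpha x^m)\cdot y=pv\alpha x^{m+1}-\sum_{i+j=m-1}(vS_i)\alpha x^j,
\end{gather*}
and let all other products with letters be zero. On $v\alpha x^m$, both sides of the
first relation in (\ref{eq:rel}) give $(vS_m)\alpha x^0$, and the third relation is
(\ref{eq:ric}). The remaining cases are immediate, so $M$ is a right
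$\Lambda$-module, and $s_n$ acts on $U$ as $S_n$. Send $f\in\Lambda$ to the component
in $U_{2^k}$ of $1\cdot f$, where $1\in U_0$.
\end{proof}

Only relations among commutators can be built into a quandle by our method, so we
pass to $5\times5$ matrices over $\Lambda$. Let $L$ be the free $\zp$-module on the
set $\Xi$ of symbols $E_{ab}(v)$, where $v$ is a letter and $a\ne b$ lie in
$\{1,\dots,5\}$. Let $\mathcal R\subseteq\bigwedge^2L$ be spanned by the following
elements.
\begin{itemize}
\item[(i)] $E_{ab}(v)\wedge E_{cd}(v')$, where $b\ne c$ and $a\ne d$.
\item[(ii)] $E_{ab}(v)\wedge E_{bc}(v')-E_{ab'}(v)\wedge E_{b'c}(v')$, where
$a\ne c$.
\item[(iii)] $\sum r_{vv'}E_{ab}(v)\wedge E_{bc}(v')$, where $a\ne c$ and
$\sum r_{vv'}vv'=0$ is one of the relations (\ref{eq:rel}).
\end{itemize}
The quotient $L_2=\bigwedge^2L/\mathcal R$ is the sum of a free module and copies of
$\Lambda_2$, and so is free. We say that elements of an algebra, indexed by $\Xi$,
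\textit{satisfy} $\mathcal R$ if the elements of $\mathcal R$ vanish when $\wedge$ is
read as the commutator. For example, the matrices with the single non-zero entry $v$
in position $(a,b)$ satisfy $\mathcal R$. The next lemma is the usual manipulation of
Steinberg relations (compare \cite{KL}).

\begin{lemma}\label{lem:st}
If elements $E_{ab}(v)$ of an algebra satisfy $\mathcal R$, then the $E_{ab}$ extend
to linear maps on the positive-degree part of $\Lambda$ such that
$[E_{ab}(f),E_{bc}(f')]=E_{ac}(ff')$ whenever $a$, $b$, $c$ are distinct.
\end{lemma}

\begin{proof}
We prove two statements about non-empty words $w$ and $w'$ by induction on the length
of $ww'$. The first is that $[E_{ab}(w),E_{cd}(w')]=0$ if $b\ne c$ and $a\ne d$. The
second is that, for $a\ne c$, the element $[E_{ab}(w),E_{bc}(w')]$ depends only on
$a$, $c$ and $ww'$; we then call it $E_{ac}(ww')$. For length 2 these are (i) and
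(ii).

For the first statement in greater length, we may suppose that $w=w_1w_2$. Choose
$f\notin\{a,b,c,d\}$. Then $E_{ab}(w)=[E_{af}(w_1),E_{fb}(w_2)]$, and both entries
commute with $E_{cd}(w')$ by induction. For the second, if $a$, $b$, $f$, $c$ are
distinct then $E_{ab}(w_1)$ commutes with $E_{fc}(w_3)$, so the Jacobi identity gives
\[
 [E_{ab}(w_1),E_{bc}(w_2w_3)]=[E_{af}(w_1w_2),E_{fc}(w_3)].
\]
Thus the bracket is unchanged when the place of the cut and the middle index are both
changed. There are at least two places and exactly three indices, so it depends on
neither. Finally, (iii) and the bracket formula show that $E_{ac}$ vanishes on the
ideal of relations.
\end{proof}

\section{A quandle and some torsion classes}\label{sec:quandle}

Let $P_1$ be the set $L/p^3\times L_2/p^3$ with the group law
\[
 (v,z)(v',z')=(v+v',\,z+z'+\tfrac12v\wedge v').
\]
Let $P_2=(\z/p^3)^4$, with basis $\varepsilon_1,\dots,\varepsilon_4$, let
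$P_3=\z/p^2$, and put $P=P_1\times P_2\times P_3$. Let $\Theta_0$ be the group of
tuples $(\lambda,\nu_1,\dots,\nu_4,\kappa)$ of $(p-1)$st roots of unity in $\zp$ with
\[
 \lambda\nu_1\nu_2\kappa=\lambda\nu_3\nu_4\kappa=1.
\]
It acts on $P_1$ by $(v,z)\mapsto(\lambda v,\lambda^2z)$, on $\varepsilon_i$ by
$\nu_i$, and on $P_3$ by $\kappa$. Let $\Theta$ be generated by $\Theta_0$ and the
involution that exchanges $\varepsilon_1,\varepsilon_2$ with
$\varepsilon_3,\varepsilon_4$. Its order is prime to $p$. We set
$\Gamma=P\rtimes\Theta$.

The character $\lambda^{n_0}\nu_1^{n_1}\cdots\nu_4^{n_4}\kappa^{n_5}$ of $\Theta_0$
is trivial if and only if
\begin{equation}\label{eq:char}
 n_1\equiv n_2,\qquad n_3\equiv n_4,\qquad n_0\equiv n_5\equiv n_1+n_3\pmod{p-1}.
\end{equation}
Since $\Theta_0$ acts by non-trivial characters on the standard generators of $P$,
the conjugates of $\Theta$ generate $\Gamma$. Also, a homology class of $P$ on which
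$\Theta_0$ acts by a non-trivial character has image zero in the homology of
$\Gamma$.

\begin{lemma}\label{lem:conn}
For $1\le i\le3$, we have $H_i(\Gamma;\fp)=0$ and $H_i(\Gamma;\zp)=0$.
\end{lemma}

\begin{proof}
If $\Theta_0$ acts on a cyclic $p$-group by $\chi$, it acts on the $i$th homology mod
$p$ by $\chi^{\lceil i/2\rceil}$. Apply the K\"unneth theorem and the spectral
sequence of the central extension $P_1$. Each character occurring in $H_i(P;\fp)$
then has exponents $0\le n_j\le2i$, with $n_1+n_3\le i$, and at least one and at most
$i$ of the exponents are non-zero. For $i\le3$ the congruences (\ref{eq:char}) would
be equalities, forcing at least four non-zero exponents. This proves the first
assertion, and the second follows.
\end{proof}

Let $G=\Gamma\times(\z/p^3)^4$, and let $z_1,\dots,z_4$ be a basis of the second
factor. For $\xi\in\Xi$, consider the commuting elements
\[
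 g_1=(\xi,0)\in P_1,\qquad g_2=\varepsilon_1,\qquad g_3=\varepsilon_2,\qquad
 g_4=1\in P_3,
\]
the last being the generator of $P_3$, and let $H_\xi$ be generated by the four
elements $g_iz_i$. Let $X$ be the disjoint union of the coset spaces
$H\backslash G$, one for each of the following pairs $(H,g)$:
\begin{itemize}
\item[(a)] $(G,z_i)$ for $1\le i\le4$;
\item[(b)] $(\langle\theta\rangle,\theta)$ for $\theta\in\Theta$;
\item[(c)] $(H_\xi,g_4z_4)$ for $\xi\in\Xi$.
\end{itemize}
Put $\eta(Hh)=h^{-1}gh$. In each case $g$ lies in the centre of $H$, so the rule
$x^y=x^{\eta(y)}$ makes $X$ a finite quandle. The set $\eta(X)$ generates $G$, so we
have the algebra $A$ of \S\ref{sec:cut}.

We shall use Brown's twisting cochains \cite{B}. For a coaugmented differential
graded coalgebra $B$, the complex $\operatorname{Hom}(B,A)$ is an algebra under
convolution. A \textit{twisting cochain} is an element $\tau$ of degree $-1$ with
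$\tau(1)=0$ and $d\tau+\tau^2=0$. Two twisting cochains are \textit{equivalent} if
\begin{equation}\label{eq:gauge}
 d\gamma=\gamma\tau'-\tau\gamma
\end{equation}
for some $\gamma$ of degree 0 with $\gamma(1)=1$. We take $B$ to be the normalized
bar complex of $\Gamma$ with trivial coefficients. It has the twisting cochain
$\tau_0$ given by $\tau_0[g]=1-g$ on $B_1$ and by zero elsewhere. Signs that depend
only on degrees will be written $\pm$.

\begin{lemma}
The cochain $\tau_0$ is equivalent to a twisting cochain $\tau$ that vanishes on
$B_i$ for $i\le3$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ vanishes below $B_i$, where $1\le i\le3$. If $i=1$ and
$\tau=\tau_0$, the values on $B_1$ are boundaries. If $i>1$, the equation
$d\tau+\tau^2=0$ shows that $\tau|B_i$ defines a class in $H^i(\Gamma;H_{i-1}(A))$,
with trivial action, and this group is zero by Lemma \ref{lem:conn}. In either case
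there is an $h$ of degree 0, supported on $B_{i-1}\oplus B_i$ and zero on $B_0$, such
that $\tau+dh$ vanishes on $B_{\le i}$. With $\gamma=1+h$, the twisting cochain
$\gamma^{-1}\tau\gamma+\gamma^{-1}d\gamma$ agrees with $\tau+dh$ on $B_{\le i}$.
\end{proof}

Fix such a $\tau$. Since $\tau^2$ vanishes on $B_{\le7}$, $\tau$ anticommutes with
the differentials there. Let $a_\xi\in B_4$ be the shuffle product of
$[g_1],\dots,[g_4]$.

\begin{lemma}\label{lem:torus}
The cycle $\tau(a_\xi)$ is a boundary in $A$.
\end{lemma}

\begin{proof}
Let $B'$ be the homology coalgebra of the 4-torus, dual to the exterior algebra on
$t_1,\dots,t_4$. Four commuting elements $h_i$ of $G$ give a twisting cochain
$\sum t_i\ot(1-h_i)$ on $B'$. If they lie in $\Gamma$, it is the pull-back of
$\tau_0$ along the coalgebra map $B'\to B$ given by shuffle products. Suppose that
$h_i-h_i'=de$, where $h_i'$ and $e$ commute with the other three $h_j$. Then
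$\gamma=1\pm t_i\ot e$ is an equivalence with the cochain in which $h_i$ is replaced
by $h_i'$.

The one-point orbits (a) provide elements $e_x$ that commute with $G$ and have
boundary $z_i-1$. The orbit (c) provides one that commutes with $H_\xi$ and has
boundary $g_4z_4-1$. Hence the quadruples
\[
 (g_1,g_2,g_3,g_4),\quad(g_1z_1,\dots,g_4z_4),\quad
 (g_1z_1,g_2z_2,g_3z_3,1),\quad(g_1,g_2,g_3,1)
\]
give equivalent cochains. So the pull-backs of $\tau$ by the first and last
quadruples are equivalent. Both vanish below degree 4, and on the top class of $B'$
they take the values $\tau(a_\xi)$ and 0. Evaluating (\ref{eq:gauge}) on the top
class shows that the difference is a boundary.
\end{proof}

Let $u_j\in H_{2j}(P_3;\z/p^2)$ be dual to the $j$th power of the standard generator
of $H^2(P_3;\z)$. The class $u_1$ is represented by a chain with boundary $p^2[g_4]$.
Let $c_\xi\in B_5$ be the shuffle product of $[g_1]$, $[g_2]$, $[g_3]$ and this
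chain, so that $\partial c_\xi=\pm p^2a_\xi$. By Lemma \ref{lem:torus}, $\tau(c_\xi)$
is congruent mod $p^2$ to a cycle. Let $w_\xi\in H_4(A)$ be the class of such a
cycle.

\begin{lemma}\label{lem:rel}
The elements $w_\xi$ satisfy $\mathcal R$ in the ring $H_*(A)/p^2$.
\end{lemma}

\begin{proof}
This ring embeds in $H_*(A/p^2)$, so we work with coefficients $\z/p^2$. Extend
$c_\xi$ and $w_\xi$ linearly to $L$, and let $\sum_lv_l\wedge v_l'\in\mathcal R$. The
product of the commutators of $(v_l,0)$ and $(v_l',0)$ is trivial in $P_1$, so these
elements define a map from a closed oriented surface $\Sigma$ to the classifying
space of $P_1$. The elements $\varepsilon_i$ define a map from the torus $T^4$ to
that of $P_2$. Let $c\in B_{10}$ represent the image of
$[\Sigma]\times[T^4]\times u_2$.

We compute the diagonal of $c$ factor by factor. That of $[\Sigma]$ is
\[
 [\Sigma]\ot1+1\ot[\Sigma]+\sum_l(v_l\ot v_l'-v_l'\ot v_l),
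\]
that of $[T^4]$ is the signed sum of all products of complementary coordinate tori,
and that of $u_2$ is $u_2\ot1+u_1\ot u_1+1\ot u_2$. Consider a resulting term
$c'\ot c''$ in which both factors have positive degree and are non-zero in the
homology of $\Gamma$. By (\ref{eq:char}), neither factor has $n_0=0$. So both have
$n_0=1$, both involve $u_1$, and each involves the torus of
$\varepsilon_1,\varepsilon_2$ or that of $\varepsilon_3,\varepsilon_4$. These two
tori are exchanged by $\Theta$. The reduced diagonal of $c$ is therefore homologous
to
\[
 2\sum_l\bigl(c_{v_l}\ot c_{v_l'}-c_{v_l'}\ot c_{v_l}\bigr).
\]
Now $\tau^2(c)=-d(\tau(c))$ is a boundary. Since $\tau$ vanishes on $B_{\le3}$, the
map $\tau\ot\tau$ commutes with the differentials in total degrees at most 11. It
follows that $2\sum_l[w_{v_l},w_{v_l'}]=0$.
\end{proof}

By Lemma \ref{lem:st} we now have elements $E_{ab}(s_n)\in H_{4n+8}(A)/p^2$. Each is
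an iterated commutator of $n+2$ of the $w_\xi$.

\begin{prop}\label{prop:tors}
For each $n\ge0$ there is a torsion class $\zeta_n\in H_{4n+8}(A)$ that is congruent
to $E_{12}(s_n)$ modulo $p$.
\end{prop}

\begin{proof}
Let $J$ be the quotient of $H_*(A)$ by its torsion ideal. We must show that the image
of $E_{12}(s_n)$ in $J/p^2$ is divisible by $p$, and we prove this for all $E_{ac}$
by induction on $n$. For $n=0$ the element is zero. By (\ref{eq:ric}),
\[
 pE_{ac}(s_{n+1})=\sum_{i+j=n-1}[E_{ab}(s_i),E_{bc}(s_j)].
\]
In each bracket both entries are divisible by $p$, so the right side is zero in
$J/p^2$. As $J$ is torsion-free, $E_{ac}(s_{n+1})$ is divisible by $p$ in $J/p^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:proof}

We keep the notation of \S\ref{sec:quandle}. To show that some $\zeta_n$ have large
order, we construct an $A$-module in which the relations $\mathcal R$ hold exactly,
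and not just modulo $p^2$.

Let $\Omega$ be the tensor algebra on $L$, placed in degree 4 and weight 1, and on a
copy of $\mathcal R$, placed in degree 9 and weight 2. Its differential takes each
element of $\mathcal R$ to the corresponding sum of commutators. The part $\Omega_n$
of weight $n$ is free of finite rank and lies in degrees at least $4n$. Sending
$E_{ab}(v)$ to the matrix with entry $v$ in position $(a,b)$ gives a ring
homomorphism
\begin{equation}\label{eq:mat}
 H_*(\Omega)\to\operatorname{Mat}_5(\Lambda).
\end{equation}

Our first task is to make $\Gamma$ act on a complex equivalent to $\Omega$. Let
$O=\zp[s]/(p^3s)$, and let $K$ be the periodic free resolution of $\zp$ over $O$,
with basis $k_0,k_1,\dots$ and
\[
 dk_{2i+1}=sk_{2i},\qquad dk_{2i+2}=p^3k_{2i+1}.
\]
The generator of $P_3$ acts on $K$ as $e^{ps}=1+ps+p^2s^2/2$. The group $\Theta$ acts
compatibly, multiplying $s$ by $\kappa$ and $k_i$ by $\kappa^{\lceil i/2\rceil}$.
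Define $O$-linear operators by $uk_i=k_{i-2}$, $tk_{2i+1}=k_{2i}$ and $tk_{2i}=0$,
where $k_i=0$ for $i<0$. They make $K$ a module over the differential graded algebra
\[
 \mathcal U=\zp[u]\ot{\textstyle\bigwedge}(t),\qquad dt=p^3u.
\]
The standard periodic resolution for $P_3$ maps to $K$ by sending its first three
generators to $k_0$, $s^{-1}(e^{ps}-1)k_1$ and $k_2$. Hence $u$ represents the
standard generator of $H^2(P_3;\zp)$.

Put $P'=P_1\times P_2$. The normalized cochain algebra $C^*(P')$, with coefficients
$\zp$, acts by cap products on the normalized bar resolution $\mathcal B$ of $P'$.
Thus $K\ot\mathcal B$ is a resolution of $\zp$ by $\Gamma$-modules, and the
$\Theta$-invariant elements of $\mathcal U\ot C^*(P')$ act on it by $\Gamma$-maps.

We shall only use cochains that are polynomial of low degree modulo $p^3$. Write
$y_\xi$ for the coordinates on $L/p^3$, and give them weight 1. Give the coordinates
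on $L_2/p^3$ weight 2, and write $x_1,\dots,x_4$ for those on $P_2$. Let $F$ be the
$\z/p^3$-module of functions on $P'$ spanned by the products
$fx_1^{a_1}\cdots x_4^{a_4}$, where $f$ is a monomial on $P_1$ of weight at most 2
and every $a_i\le4$. These products are linearly independent mod $p$. The group law
makes $F$ a coalgebra, bigraded by the weight of $f$ and by $\sum a_i$. Its cobar
construction is a bigraded subalgebra of $C^*(P')/p^3$. Let $\mathcal F_n$ be the
part of bidegree $(n,2n)$, and for $n\ge1$ put
\[
 \mathcal E_n=\{\,u^nf+u^{n-1}tf'\mid f,f'\in C^*(P'),\ f\bmod p^3\in\mathcal F_n\,\}.
\]
These are $\Theta$-stable subcomplexes of $\mathcal U\ot C^*(P')$, and
$\mathcal E_m\mathcal E_n\subseteq\mathcal E_{m+n}$. Taking $f$ mod $p^3$ gives a
multiplicative surjection $\mathcal E_n\to\mathcal F_n$, which lowers degree by $2n$
and has acyclic kernel.

Let $\vartheta=x_1\cup x_2+x_3\cup x_4$. The cocycle
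$y_\xi\cup\vartheta\in\mathcal F_1$ lifts to a cocycle $Y_\xi\in\mathcal E_1$ of
degree 5. By the definition of $\Theta$, and by averaging, we may take $Y_\xi$ to be
$\Theta$-invariant. The value mod $p$ of its class on $c_{\xi'}$ is $\pm1$ if
$\xi=\xi'$, and 0 otherwise.

\begin{lemma}\label{lem:mc}
There are $\Theta$-invariant elements $\omega_n\in\mathcal E_n\ot\Omega_n$ of total
cohomological degree $1$, with $\omega_1=\sum_\xi Y_\xi\ot\xi$, such that
$\omega=\sum_{n\ge1}\omega_n$ satisfies $d\omega+\omega^2=0$.
\end{lemma}

\begin{proof}
Here $\Theta$ acts trivially on $\Omega$. Given the earlier terms, the obstruction to
finding $\omega_n$ is the class of $\sum_{i+j=n}\omega_i\omega_j$ in
$H^2(\mathcal E_n\ot\Omega_n)$. If it vanishes, averaging gives an invariant
solution.

The coalgebra $F$ is the tensor product of a coalgebra of functions on $P_1$ and four
copies of the dual of $(\z/p^3)[\sigma]/(\sigma^5)$. The cohomology of the first
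factor in weight $n$ lies in degrees at most $n$. That of each other factor is free
over $\z/p^3$, with generators of degree $2i$ and weight $5i$, and of degree $2i+1$
and weight $5i+1$. In weight $m$ its degree is thus at most $(2m+3)/5$. By the
K\"unneth theorem, the cohomology of $\mathcal F_n$ lies in degrees at most
$n+(4n+12)/5$, which is less than $2n+2$ when $n\ge3$. For such $n$, therefore,
$H^i(\mathcal E_n)=0$ for $i\ge4n+2$, and so $H^2(\mathcal E_n\ot\Omega_n)=0$.

It remains to treat $n=2$. The complex $\Omega_2$ is homotopy equivalent to the free
module $L'=(L\ot L)/d\mathcal R$, placed in degree 8. The class of $\vartheta$
commutes with those of the $y_\xi$. So the obstruction is, up to sign, the product of
$\vartheta^2$ with the class in $H^2\ot L'$ of the cocycle
\[
 \bigl((v,z),(v',z')\bigr)\mapsto vv'\in L'/p^3.
\]
Map $L_2$ to $L'$ by commutators. This cocycle is then, up to sign, the coboundary of
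the function $(v,z)\mapsto z+\frac12v^2$, which has weight 2. Hence the obstruction
vanishes.
\end{proof}

Let $M_1$ be $K\ot\mathcal B\ot\Omega$ with the differential $d+\omega$, where
$\Omega$ acts on itself from the left. This is a complex of $\Gamma$-modules with a
commuting right action of $\Omega$. Filtering by weight shows that multiplication by
the generator in degree 0 is a quasi-isomorphism $\Omega\to M_1$. We use it to
identify $H_*(M_1)$ with $H_*(\Omega)$; the action of $\Gamma$ on this is trivial.

Let $\mathcal T$ be the Koszul complex of $z_1-1,\dots,z_4-1$ over the group ring of
the second factor of $G$. This is the chain complex of a torus $T^4$ on which that
factor acts by translations. Let $M$ be a resolution of $M_1\ot\mathcal T$ by a
non-negatively graded complex of free $\zp[G]$-modules. As a complex of
$\Gamma$-modules, $\mathcal T$ is equivalent to its homology. So $M_1$ is a summand
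of $M$ in the derived category of $\Gamma$-modules, and $H_*(\Omega)$ is a summand of
$H_*(M)=H_*(\Omega)\ot H_*(T^4)$.

\begin{lemma}\label{lem:module}
The action of $G$ on $M$ extends to a differential graded action of $A$.
\end{lemma}

\begin{proof}
It is enough to find, for each pair $(H,g)$ defining $X$, an $H$-equivariant operator
$e$ on $M$ with $de+ed=g-1$. For then we may let $e_{Hh}$ act as $h^{-1}eh$. Since
$M$ is free over $H$, it suffices to show that $g-1$ is zero on $M_1\ot\mathcal T$ in
the derived category of $H$-modules.

In case (a), $z_i-1$ is equivariantly null-homotopic on the Koszul complex. In case
(b), $H$ has order prime to $p$ and acts trivially on homology, so the inclusion of
the $H$-invariants is a quasi-isomorphism.

In case (c), map $\z^4$ onto $H_\xi$ by the generators $g_iz_i$, and let
$\tilde{\mathcal T}$ be the Koszul resolution of $\zp$ over $\zp[\z^4]$. The group
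$H_\xi$ projects isomorphically to the second factor of $G$. So, as a complex of
$H_\xi$-modules, $M_1\ot\mathcal T$ is induced from $M_1\ot\tilde{\mathcal T}$; that
is, it is obtained from $M_1$ by derived induction along $\z^4\to H_\xi$. Now
$\tilde{\mathcal T}$ has length 4, the action on $H_0(M_1)$ is trivial, and
$H_i(M_1)=0$ for $1\le i\le3$. Hence there is a $\z^4$-equivariant chain map
$\tilde{\mathcal T}\to M_1$ inducing the identity on $H_0$. It extends to a
quasi-isomorphism $\tilde{\mathcal T}\ot\Omega\to M_1$, where $\z^4$ acts trivially
on $\Omega$. Therefore $M_1\ot\mathcal T$ is isomorphic to $\Omega\ot\mathcal T$ in
the derived category of $H_\xi$-modules. On the latter, $g_4z_4$ acts as $z_4$, and
we finish as in case (a).
\end{proof}

\begin{lemma}\label{lem:act}
If $b$ lies in the summand $H_*(\Omega/p)$ of $H_*(M/p)$, then $w_\xi b=\pm\xi b$.
\end{lemma}

\begin{proof}
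Consider the hyperhomology spectral sequence of $\Gamma$ with coefficients in $M/p$.
Its $E^2$-term is $H_*(\Gamma;\fp)\ot H_*(M/p)$, in which columns 1, 2 and 3 are
zero. We compute the differential $d^5(c_\xi\ot b)$, which lands in column 0, in two
ways.

First, the spectral sequence is that of the twisted tensor product
$B\ot_{\tau_0}M/p$, filtered by degree in $B$. The equivalence (\ref{eq:gauge}) gives
a filtered isomorphism with $B\ot_\tau M/p$ which is the identity on the associated
graded complex. In the latter complex, the boundary of $c_\xi\ot b$ is
$\pm\tau(c_\xi)b$ plus a term in $B_1\ot M/p$. That term bounds in the untwisted
subcomplex $B_{\le3}\ot M/p$, because $H_1(\Gamma;\fp)=0$. So
$d^5(c_\xi\ot b)=\pm w_\xi b$.

Second, the spectral sequence is a direct sum of shifted copies of the one for the
derived reduction of $M_1$ mod $p$, on which $H_*(\Omega/p)$ acts from the right. In
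that one, $d^4$ vanishes on $H_4(\Gamma;\fp)\ot1$, since $H_3(\Omega/p)=0$. By
linearity it vanishes on all of column 4, so column 0 of $E^5$ is the whole of
$H_*(M/p)$. The quotient of $M_1$ by the terms of weight at least 2 is the extension
of $\zp$ by $L$ defined by $\omega_1$. Hence $d^5(c_\xi\ot1)$ is, up to sign, the
value of $\omega_1$ on $c_\xi$, which is $\pm\xi$. By linearity again,
$d^5(c_\xi\ot b)=\pm\xi b$.
\end{proof}

The preceding lemmas combine to give the estimate we want.

\begin{prop}\label{prop:big}
If $n=3\cdot2^k-2$, the torsion class $\zeta_n\in H_{12\cdot2^k}(A)$ has order at
least $p^{k+1}$.
\end{prop}

\begin{proof}
Let $\Phi$ be an iterated commutator of elements of $\Xi$ that defines $E_{12}(s_n)$
in Lemma \ref{lem:st}. Apply $\zeta_n$ to $1\in H_0(M)$, and let $b$ be the component
of the result in $H_*(\Omega)$. By Proposition \ref{prop:tors} and Lemma
\ref{lem:act}, $b$ and $\pm\Phi$ have the same image in $H_*(\Omega/p)$. So they are
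congruent modulo $pH_*(\Omega)$. Under (\ref{eq:mat}), $\Phi$ goes to a matrix with
$(1,2)$ entry $s_n$. Taking this entry and applying Lemma \ref{lem:order}, we get a
homomorphism $H_*(\Omega)\to\z/p^{k+1}$ that takes $b$ to a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The projection $A\to C^R_*(X)\ot\zp$, followed by the chain map $1\ot a\mapsto Na$
back to $A$, is left multiplication by $N$. This induces multiplication by $|G|$ on
homology, since $N-|G|$ is a boundary. By Proposition \ref{prop:big}, therefore,
$H^R_{12\cdot2^k}(X)$ has an element of $p$-power order at least $p^{k+1}/|G|$.

The quandle $X$ has a one-point orbit. Prefixing this point to a tuple and deleting
the first entry of a tuple are both chain maps up to sign, so $H^R_n(X)$ is a direct
summand of $H^R_{n+1}(X)$. Given $n\ge12$, choose $k$ with
$2^k\le n/12<2^{k+1}$. We obtain an element of $H^R_n(X)$ of $p$-power order at least
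$(n/12)^{\log_2p}/|G|$. For $n<12$ this bound is less than 1, so the first assertion
is proved.

For the second, take $|G|$ disjoint copies of $X$. The number of points with
$\eta(x)=g$ is then a multiple of $|G|$, and depends only on the conjugacy class of
$g$. Adjoining an orbit defined by the pair $(1,g)$ increases this number, on the
class of $g$ alone, by the order of the centralizer of $g$. By adjoining such orbits
we can form a finite rack $X'\supseteq X$ for which all fibres of $\eta\colon X'\to G$
have the same size. For $x$ and $y$ in one orbit, the number of solutions of $x^z=y$
is this size times the order of the stabilizer of $x$. Thus $X'$ has homogeneous
orbits.

Let $A'\supseteq A$ be the algebra of $X'$. The action of $A$ on $M$ extends to $A'$.
Indeed, the copies of $X$ may act by the same operators, and a pair $(1,g)$ requires
only a homotopy from 1 to $g$, which exists because $g-1$ is a boundary in $A$. So
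the proof of Proposition \ref{prop:big} applies to the image of $\zeta_n$ in
$H_*(A')$, and the rest of the argument is unchanged.
\end{proof}

\begin{remark}
The quandle homology of $X$ also has torsion of unbounded order. By the K\"unneth
formula of Przytycki and Putyra (\cite{PP}, Theorem 7.1), $C^D_*(X)$ is isomorphic to
the tensor product of $C^R_*(X)$ with the positive-degree part of $C^Q_*(X)$, shifted
up by one. By induction and the splitting theorem of \cite{LN}, an integer that
annihilates the torsion of $H^Q_m(X)$ for all $m\le n$ must then annihilate that of
$H^R_n(X)$.
\end{remark}

\end{document}
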